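\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^2_+}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short proofs of vorticity gradient growth]{Short proofs of fast vorticity gradient growth for the Euler equation on the whole plane}
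\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 76B03, 76B47}
\keywords{Euler equation, vorticity gradient, traveling dipole, energy--Casimir functional, Bahouri--Chemin cross}

\begin{abstract}
Chen and Zhang recently constructed two smooth solutions of the planar Euler equation with a fast growing vorticity gradient. One has finite energy and grows almost exponentially. The other has bounded, nonintegrable vorticity and grows double exponentially. We give short, self-contained proofs of both theorems. For the first, we show that an almost maximizer of an energy--Casimir functional is almost steady. This controls the perturbations of a smooth dipole for a long time, without spectral analysis or modulation. For the second, we follow a smoothed Bahouri--Chemin cross in the plane for a short time only, and then slow it down and dilate it. This yields any prescribed growth rate, as in a recent theorem of del Pino, Musso and Wei, without using periodic solutions, Serfati solutions or traveling waves.
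\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Euler equation in the plane}

This paper is about the growth of $\|\nabla\omega(t)\|_{L^\infty}$ for smooth solutions of
\be
\label{euler}
\pa_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{1}{2\pi}\frac{x^\perp}{|x|^2},
\ee
where $t\ge0$, $x\in\R^2$ and $x^\perp=(-x_2,x_1)$. The velocity $u$ has vorticity $\curl u=\pa_1u_2-\pa_2u_1=\omega$ and satisfies, for some pressure $p$,
\be
\label{eulervelocity}
\pa_tu+u\cdot\nabla u+\nabla p=0,\qquad\dv u=0.
\ee
For any amplitude $a>0$ and size $r>0$, a solution $(\omega,u)$ gives another one,
\be
\label{scaling}
\Big(a\,\omega\big(at,\tfrac xr\big),\ ar\,u\big(at,\tfrac xr\big)\Big).
\ee

The equation $(\pa_t+u\cdot\nabla)\nabla\omega=-(\nabla u)^T\nabla\omega$ has two consequences that we use throughout. The first is the upper bound
\be
\label{gronwall}
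\|\nabla\omega(t)\|_{L^\infty}\le\|\nabla\omega(0)\|_{L^\infty}\exp\Big(\int_0^t\|\nabla u(s)\|_{L^\infty}ds\Big).
\ee
The second concerns vorticities that are odd in $x_2$. For these, $u_2=\pa_1\omega=0$ on the axis $\{x_2=0\}$. Since $\pa_2u_2=-\pa_1u_1$, every trajectory $X(t)$ on the axis satisfies
\be
\label{axis}
\pa_2\omega(t,X(t))=\pa_2\omega(0,X(0))\exp\Big(\int_0^t\pa_1u_1(s,X(s))\,ds\Big).
\ee
All our lower bounds on $\nabla\omega$ come from \eqref{axis}.

\subsection{Earlier work on small scale creation}

For integrable vorticity, the gradient grows at most double exponentially. What is known from below depends on the domain.

\medskip
\noindent{\it With a boundary}. The double exponential rate is attained in the disk, by Kiselev and \v Sver\'ak \cite{KS}, and in the half-plane, by Zlato\v s \cite{Z25}.

\medskip
\noindent{\it On the torus}. Denisov obtained superlinear growth for infinite time \cite{D09}. He also obtained double exponential growth on long finite intervals \cite{D15}, by adding a small steep bump to a smoothing of the cross of Bahouri and Chemin \cite{BC}. Zlato\v s \cite{Z15} reached exponential growth with $C^{1,\alpha}$ vorticity. Jeong and Yoneda \cite{JY} showed that the strain of the smoothed cross stays logarithmically large for a short time.

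\medskip
\noindent{\it Compactly supported vorticity in the plane}. Starting from the stability of the Lamb dipole \cite{AC}, Choi and Jeong \cite{CJ} proved linear growth, and Jeong, Yao and Zhou \cite{JYZ} proved superlinear growth.

\medskip
\noindent{\it Infinitely many distant pieces}. Chen and Zhang \cite{CZ} obtained much faster growth by placing infinitely many solutions far from each other, a device used for ill-posedness by Bourgain and Li \cite{BL}. Their finite energy example rests on the spectrum of the linearization at the Lamb dipole, a fixed point construction of a smooth dipole, and a modulation argument. Their double exponential example carries Denisov's construction from the torus to the plane through the uniqueness theory of Serfati solutions. Del Pino, Musso and Wei \cite{dPMW} then replaced the double exponential by an arbitrary function, and refined the rate in the finite energy case. They perturb dipoles close to the Sadovskii patch and use the nondegeneracy of that patch, whose proof relies in part on rigorous interval estimates.

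\subsection{Statement of the results}

For $t>1$, let $\log_*t$ be the least number of successive logarithms that take $t$ to a value at most $1$. The first statement is \cite[Theorem 1.1]{CZ}.

\begin{theorem}[Almost exponential growth with finite energy]
\label{thmfinite}
Suppose that $\Gamma:[1,\infty)\to[1,\infty)$ satisfies $\Gamma(t)=o(t)$ as $t\to\infty$. One can find $\omega_0$, odd in $x_2$ and nonnegative for $x_2>0$, with
$$\omega_0\in L^1(\R^2)\cap\bigcap_{m\ge0}H^m(\R^2),\qquad K*\omega_0\in\bigcap_{m\ge0}H^m(\R^2),$$
whose global smooth solution has the following two properties.
\begin{enumerate}
\item {\em Along a sequence}: for some $t_n\to\infty$,
$$\lim_{n\to\infty}\frac{\log(2+\|\nabla\omega(t_n)\|_{L^\infty})}{\Gamma(t_n)}=\infty.$$
\item {\em At all large times}:
$$\lim_{t\to\infty}\frac{\log_*t}{t}\log(2+\|\nabla\omega(t)\|_{L^\infty})=\infty.$$
\end{enumerate}
\end{theorem}

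Thus, for each $c>0$, both $\|\nabla\omega(t_n)\|_{L^\infty}e^{-c\Gamma(t_n)}$ and $\|\nabla\omega(t)\|_{L^\infty}e^{-ct/\log_*t}$ tend to infinity. The second statement gives \cite[Theorem 1.2]{CZ} on taking $g(t)=\exp(e^{t/\pi})$.

\begin{theorem}[Prescribed growth with bounded vorticity]
\label{thmfast}
For every nondecreasing $g:[1,\infty)\to[1,\infty)$, equations \eqref{euler} and \eqref{eulervelocity} have a solution $(\omega,u,p)\in C^\infty([0,\infty)\times\R^2)$ with the following properties.
\begin{enumerate}
\item {\em Biot--Savart law}: at each $(t,x)$, the integral $\int K(x-y)\omega(t,y)\,dy$ converges absolutely and equals $u(t,x)$. For each $S>0$, we have $|u(t,x)|\le C_S\log(2+|x|)$ on $[0,S]\times\R^2$.
\item {\em Regularity}: $|\omega|\le1$ everywhere, and $D^m\omega$ is bounded on $[0,S]\times\R^2$ for all $S>0$ and $m\ge0$.
\item {\em Growth}: $\|\nabla\omega(t)\|_{L^\infty}\ge g(t)$ for all $t\ge1$.
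\item {\em Initial data}: $\omega_0\notin L^1\cup L^2$, $u_0\notin L^2\cup L^\infty$ and $\nabla u_0\notin L^\infty$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the results}

\noindent 1. {\it What is new}. The contribution of this paper lies in the proofs. There are two simplifications: the stability argument of Section \ref{secdipole}, and the reduction of Theorem \ref{thmfast} to a short time estimate in Section \ref{secfast}. Apart from textbook real analysis and elliptic regularity, we quote only the classical theory of smooth solutions (Lemma \ref{lemclassical}) and Riesz's rearrangement inequality on the line.

\medskip
\noindent 2. {\it What is borrowed}. The remote placement in Section \ref{secprelim} and the scheme of Section \ref{secfinite} are those of \cite{CZ}. We prove them in a shorter form, with one assembly statement for both theorems. Variational constructions of dipoles are classical \cite{N,B,AC}, as is the use of Casimirs for stability \cite{A}. Smooth maximizers that vanish near the axis also appear in \cite{dPMW}. The fact that the fluid at the center of a symmetric dipole moves at least twice as fast as the dipole is due to Choi, Jeong and Sim \cite{CJS1,CJS2}. Lemma \ref{lemalmost} is in the spirit of Ekeland's principle \cite{E}, and its competitor is a step of an iteration of the type used in \cite{ET}. The strain bound in Proposition \ref{propcross} is a planar variant of an estimate in \cite{JY}. Everything we need from these works is proved below.

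\medskip
\noindent 3. {\it What is not obtained}. The solution with prescribed growth in \cite{dPMW} is also nonnegative in the upper half-plane. That property is not part of \cite[Theorem 1.2]{CZ}, and our solution does not have it. We make no claim about exponential growth with finite energy.

\subsection{Strategy of the proof}

The argument has four steps.

\step1 {\it Almost maximizers are almost steady}. Our dipole $Q$ maximizes a conserved functional $J$ whose Euler--Lagrange equation is $\omega=F(\Psi)$, where $\Psi$ is the stream function in the moving frame. If $J(\omega)$ is within $\delta$ of the maximum, moving $\omega$ towards $F(\Psi)$ shows that $\|\omega-F(\Psi)\|_{L^2}\lesssim\delta^{1/4}$. Since $F(\Psi)$ is constant on streamlines, only this small difference contributes to $\pa_t\omega$. A perturbation of $Q$ of size $\delta$ therefore has size $O((1+t)\delta^{1/6})$ at time $t$. We never need to know whether $Q$ is unique or nondegenerate.

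\step2 {\it Stretching behind the dipole}. In its own frame, $Q$ has a hyperbolic point on the axis. By Step 1, hyperbolicity survives a perturbation of size $T^{-18}$ up to time $T$, and \eqref{axis} gives a gradient of size $T^{-18}e^{\lambda t}$.

\step3 {\it A short burst, slowed down}. Smooth the cross at scale $\sigma$. On a short time interval independent of $\sigma$, its gradient is at least $\sigma^{-1-t/4}$. Dilate it by $\sigma^{-1-\beta}$, with $\beta$ small and fixed. Its derivatives are now bounded at the start of the interval, while its gradient exceeds $\sigma^{-\beta}$ on the second half. Lowering the amplitude moves that half to $[2^{n-1},2^n]$, and $\sigma$ remains free to be as small as we wish.

\step4 {\it Assembly}. Adding a very distant solution is a small perturbation in all the local and weighted norms that matter. We can therefore add infinitely many rescaled copies of the solutions of Step 2, or of Step 3.

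\medskip
Section \ref{secprelim} contains the classical estimates and the assembly. Sections \ref{secdipole} and \ref{secfinite} prove Theorem \ref{thmfinite}. Section \ref{secfast} proves Theorem \ref{thmfast} and can be read directly after Section \ref{secprelim}.

\medskip
\noindent{\bf Notations}. We set $\Rp=\{x_2>0\}$, $e_1=(1,0)$, $\nabla^\perp=(-\pa_2,\pa_1)$, $\tau_df=f(\cdot-de_1)$ and $H^\infty=\bigcap_mH^m(\R^2)$. Disks are written $B_R(x)$, with $B_R=B_R(0)$. The symbol $D^m$ collects the spatial derivatives of order $m$. On a subset of space-time, the $C^m$ norm is the sum of the suprema of all partial derivatives in $(t,x)$ of order at most $m$. Subscripts on $\lesssim$ indicate parameters on which the implied constant may depend.

\section{Preliminaries}
\label{secprelim}

\subsection{Classical estimates}

The following facts can be found in \cite[Chapters 1--3]{MB}. Here $\mathbb P$ is the Leray projection.

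\begin{lemma}[Smooth solutions]
\label{lemclassical}
For divergence-free $u_0\in H^\infty$, the equation $\pa_tu=-\mathbb P(u\cdot\nabla u)$ has a unique solution with $u(0)=u_0$ that lies in $C^\infty([0,\infty);H^m)$ for all $m$. For $m\ge3$,
\be
\label{sobolev}
\|u(t)\|_{H^m}\lesssim_m\|u_0\|_{H^m}\exp\Big(C_m\int_0^t\|\nabla u(s)\|_{L^\infty}ds\Big).
\ee
The norm $\|u\|_{L^2}$ is conserved, and $\omega=\curl u$ is carried by an area preserving flow. If $\omega(0)$ has compact support, then $u=K*\omega$ and $\int x_2\omega\,dx$ is conserved.
\end{lemma}

We call {\it component} a solution whose initial vorticity is in $C_c^\infty(\R^2)$ and is odd in $x_2$. Such a vorticity has mean zero, so its velocity is $O(|x|^{-2})$ and belongs to $H^\infty$. By uniqueness a component stays odd, and its flow preserves $\Rp$. On a bounded time interval its vorticity stays in a fixed disk. Hence
\be
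\label{decay}
\lim_{|x|\to\infty}\ \sup_{0\le t\le S}|\pa_t^kD^mu(t,x)|=0\qquad\text{for all }S>0\text{ and }k,m\ge0.
\ee

\begin{lemma}[Bounds on the velocity]
\label{lemvelocity}
The following estimates hold.
\begin{enumerate}
\item {\em Velocity}: for $f\in L^1\cap L^\infty(\R^2)$ and $x\in\R^2$,
\be
\label{velocity}
\int\frac{|f(y)|}{|x-y|}\,dy\lesssim\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}.
\ee
\item {\em Velocity gradient}: for $f\in C_c^\infty(\R^2)$ and $0<\rho\le1$,
\be
\label{log}
\|\nabla(K*f)\|_{L^\infty}\lesssim\rho\|\nabla f\|_{L^\infty}+\|f\|_{L^\infty}\log\frac e\rho+\|f\|_{L^1}.
\ee
\item {\em Propagation}: a component with $\|\omega(0)\|_{L^1}+\|\omega(0)\|_{L^\infty}\le A$ satisfies
\be
\label{lipschitz}
\|\nabla u(t)\|_{L^\infty}\lesssim_{A,S}\log(e+\|\nabla\omega(0)\|_{L^\infty}),\qquad0\le t\le S.
\ee
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{velocity}, split the integral at $|x-y|^2=\|f\|_{L^1}/\|f\|_{L^\infty}$. Next, $\nabla(K*f)$ is the sum of ${\rm p.v.}\,\nabla K*f$ and a constant antisymmetric matrix times $f$. In particular,
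\be
\label{strain}
\pa_1(K*f)_1(x)=\frac1\pi\,{\rm p.v.}\int\frac{z_1z_2}{|z|^4}f(x+z)\,dz.
\ee
The kernel $\nabla K$ is $O(|z|^{-2})$ and has mean zero on circles. The regions $|z|<\rho$, $\rho\le|z|\le1$ and $|z|>1$ thus give the three terms of \eqref{log}. Finally, \eqref{log} with $\rho^{-1}=e+\|\nabla\omega(t)\|_{L^\infty}$ and \eqref{gronwall} give
$$\|\nabla u(t)\|_{L^\infty}\lesssim_A\log(e+\|\nabla\omega(0)\|_{L^\infty})+\int_0^t\|\nabla u(s)\|_{L^\infty}ds,$$
and \eqref{lipschitz} follows from Gronwall's lemma.
\end{proof}

We also need the basic energy estimate. Let $u$ be as in Lemma \ref{lemclassical}, and let $V$ be an equally regular divergence-free field with $\pa_tV+\mathbb P(V\cdot\nabla V)=\mathbb P\cR$. Then $w=u-V$ solves $\pa_tw+\mathbb P(u\cdot\nabla w+w\cdot\nabla V)=-\mathbb P\cR$. Testing against $w$ gives
\be
\label{energy}
\|w(t)\|_{L^2}\le\Big(\|w(0)\|_{L^2}+\int_0^t\|\cR\|_{L^2}ds\Big)\exp\Big(\int_0^t\|\nabla V\|_{L^\infty}ds\Big).
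\ee

\subsection{Assembly of distant components}

\begin{lemma}[Two distant components]
\label{lemtwo}
Let $u_A$ and $u_B$ be velocities of components. Let $u_d$ be the solution with datum $u_A(0)+\tau_du_B(0)$, and put $w_d=u_d-u_A-\tau_du_B$. For all $S>0$ and $m\ge0$,
$$\|w_d\|_{C^m([0,S]\times\R^2)}+\sup_{t\le S}\|\curl w_d(t)\|_{L^1}\to0\qquad\text{as }d\to\infty.$$
\end{lemma}

\begin{proof}
We use \eqref{energy} with $V=u_A+\tau_du_B$ and $\cR=u_A\cdot\nabla\tau_du_B+\tau_du_B\cdot\nabla u_A$. Every point is at distance at least $d/2$ from $0$ or from $de_1$. On each of these two regions, each product in $\cR$ has one factor that is uniformly small by \eqref{decay} and one that is bounded in $L^2$. Hence $\cR$, and then $w_d$, tend to zero in $L^\infty(0,S;L^2)$.

By \eqref{lipschitz}, \eqref{sobolev} and the equation, each $\pa_t^ku_d$ is bounded in $L^\infty(0,S;H^m)$ for every $m$, uniformly in $d$. So $w_d$ is bounded in every $C^m([0,S]\times\R^2)$, and it tends to zero in these spaces by interpolation. The $L^1$ statement follows, because area preservation bounds the measure of $\supp\curl w_d(t)$ independently of $d$ and $t$.
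\end{proof}

\begin{proposition}[Infinitely many components]
\label{propassembly}
Let $(\omega_n,u_n)_{n\ge1}$ be components and let $S_n>0$. There are numbers $d_n$ and disjoint disks $\cD_n$, with $\supp\tau_{d_n}\omega_n(t)\subset\cD_n$ for $t\le S_n$, such that the following holds.
\begin{enumerate}
\item {\em Convergence}: the components $(\omega^{(N)},u^{(N)})$ with initial vorticities $\sum_{n\le N}\tau_{d_n}\omega_n(0)$ converge in $C^\infty_{\rm loc}([0,\infty)\times\R^2)$. The limit $(\omega,u)$ solves \eqref{euler}, and it solves \eqref{eulervelocity} with a smooth pressure. Moreover $|\omega|\le\sup_n\|\omega_n(0)\|_{L^\infty}$.
\item {\em Biot--Savart law}: item (1) of Theorem \ref{thmfast} holds.
\item {\em Upper bounds}: for all $S>0$ and $m\ge0$, there is a finite $C_{S,m}$ with
$$\sup_{t\le S}\|D^m\omega(t)\|_{L^\infty}\le C_{S,m}+\sum_{n\ge1}\sup_{t\le S}\|D^m\omega_n(t)\|_{L^\infty}.$$
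\item {\em Lower bounds}: $|\nabla(u-\tau_{d_n}u_n)|+|\nabla(\omega-\tau_{d_n}\omega_n)|\le1$ on $[0,S_n]\times\cD_n$. In particular,
\be
\label{lower}
\|\nabla\omega(t)\|_{L^\infty}\ge\|\nabla\omega_n(t)\|_{L^\infty}-1,\qquad0\le t\le S_n.
\ee
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1:} Choice of the distances. After increasing the $S_n$, we may assume that they are nondecreasing and that $S_n\ge n$. Choose $\rho_n$ with $\supp\omega_n(t)\subset B_{\rho_n}$ for $t\le S_n$, and set $\cD_n=B_{\rho_n}(d_ne_1)$. With $u^{(0)}=0$, define $z_n$ and $w_n$ by
$$z_n=u^{(n)}-u^{(n-1)}=\tau_{d_n}u_n+w_n.$$
Suppose that $d_1,\dots,d_{n-1}$ are fixed, and take $R_n\ge n$ such that $B_{R_n}$ contains $\cD_1,\dots,\cD_{n-1}$. By Lemma \ref{lemtwo}, \eqref{decay} and the compact support of $\omega_n$, the five quantities
\begin{gather*}
\|w_n\|_{C^{n+1}([0,S_n]\times\R^2)},\qquad\|z_n\|_{C^{n+1}([0,S_n]\times B_{R_n})},\qquad\|u^{(n-1)}\|_{C^2([0,S_n]\times\cD_n)},\\
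\sup_{t\le S_n}\Big\|\frac{z_n(t)}{\log(2+|x|)}\Big\|_{L^\infty},\qquad\sup_{t\le S_n}\Big\|\frac{\curl z_n(t)}{1+|x|}\Big\|_{L^1}
\end{gather*}
tend to zero as $d_n\to\infty$. We fix $d_n$ so that their sum is at most $2^{-n}$ and $\cD_n\cap B_{R_n}=\emptyset$.

\step2 The limit. By the second quantity, $u=\sum_nz_n$ converges in $C^\infty_{\rm loc}$. Hence $\dv u=0$, and $\omega=\curl u$ solves the transport equation. The smooth field $\pa_tu+u\cdot\nabla u$ is then curl free, which provides a smooth pressure. The bound on $|\omega|$ holds for each $\omega^{(N)}$, since the initial supports are disjoint, and it passes to the limit.

Each $u^{(N)}$ is bounded, so the fourth quantity gives the logarithmic bound on $u$. By the fifth, $\omega^{(N)}(t)\to\omega(t)$ in $L^1(\frac{dy}{1+|y|})$. The convergence is also locally uniform, so $K(x-\cdot)\omega^{(N)}(t)\to K(x-\cdot)\omega(t)$ in $L^1$ for every $x$. This completes (1) and (2).

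Item (3) follows from $\omega=\sum_n(\tau_{d_n}\omega_n+\curl w_n)$. Indeed, each $D^m\curl w_n$ is bounded on $[0,S]\times\R^2$, and the first quantity makes these bounds summable. Finally,
$$u-\tau_{d_n}u_n=u^{(n-1)}+w_n+\sum_{j>n}z_j$$
has norm at most $\sum_{j\ge n}2^{-j}\le1$ in $C^2([0,S_n]\times\cD_n)$, which gives (4).
\end{proof}

\section{A smooth dipole and its stability for long times}
\label{secdipole}

\subsection{The variational problem}

Functions on $\Rp$ are identified with their odd extensions, and unmarked integrals in this section are over $\Rp$. With $\bar y=(y_1,-y_2)$, let
$$G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|},\qquad Gf(x)=\int G(x,y)f(y)\,dy.$$
Then $-\Delta Gf=f$ and $K*f=-\nabla^\perp Gf$ on $\Rp$. The kernel is a decreasing function of $|x_1-y_1|$, and
\be
\label{kernel}
\begin{gathered}
0<G(x,y)\le\frac{\min(x_2,y_2)}{\pi|x-y|},\qquad|\nabla_xG|,\ |\nabla_yG|\le\frac1{\pi|x-y|},\\
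\int_\R G(x,y)\,dx_1=\min(x_2,y_2).
\end{gathered}
\ee
The inequalities come from $|x-y|<|x-\bar y|\le|x-y|+2\min(x_2,y_2)$. The identity comes from $\int_\R\log\frac{s^2+a^2}{s^2+b^2}\,ds=2\pi(|a|-|b|)$.

The mass, the impulse and the energy are
$$M(f)=\int f,\qquad I(f)=\int x_2f,\qquad E(f)=\frac12\int f\,Gf.$$
Let $\cA$ be the set of measurable $f:\Rp\to[0,1]$ with finite mass and impulse. For $f\in\cA$, \eqref{kernel} and \eqref{velocity} give
\be
\label{green}
\frac{Gf}{x_2}+|\nabla Gf|\lesssim M(f)^{1/2},\qquad\int_\R Gf(x_1,x_2)\,dx_1\le I(f).
\ee
A Lipschitz function $\phi\ge0$ on $\R$ satisfies $\sup\phi^2\le\|\phi'\|_{L^\infty}\int_\R\phi$. Therefore \eqref{green} implies
\be
\label{greensup}
E(f)+\|Gf\|_{L^\infty}^2\lesssim M(f)^{1/2}I(f).
\ee

\medskip
\noindent{\it The Casimir}. Fix $F\in C^\infty(\R)$ with $F=0$ on $(-\infty,1]$, $F=1$ on $[3,\infty)$, and $0<F'\le1$ on $(1,3)$. Let $F^{-1}:[0,1]\to[1,3]$ be the inverse of $F|_{[1,3]}$, and set $\Phi(s)=\int_0^sF^{-1}$. Then $1\le\Phi'\le3$, and $\Phi(s)-s^2/2$ is convex. For $\psi\in\R$, $\tilde s=F(\psi)$ and $s\in[0,1]$, we have
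\be
\label{convex}
\psi(\tilde s-s)-\Phi(\tilde s)+\Phi(s)\ge\tfrac12(\tilde s-s)^2.
\ee
Indeed, by convexity the difference of the two sides is at least $(\psi-\Phi'(\tilde s))(\tilde s-s)$. The first factor vanishes if $1\le\psi\le3$. Both factors are nonpositive if $\psi<1$, and both are nonnegative if $\psi>3$.

\medskip
\noindent{\it The functional}. For $f\in\cA$, set
$$J(f)=E(f)-\int\Phi(f)-\frac\kappa3I(f)^3,\qquad\Psi_f=Gf-\kappa I(f)^2x_2.$$
The indicator function of $B_R\cap\Rp$ has energy $cR^4$ with $c>0$, and its Casimir is $O(R^2)$. Taking $R$ large, we can thus fix a small $\kappa>0$ for which $J_*=\sup_{\cA}J$ is positive. From now on, constants may depend on $F$ and $\kappa$. By \eqref{greensup}, $\Phi(s)\ge s$ and Young's inequality,
$$J(f)\le CI(f)^2-\frac12M(f)-\frac\kappa3I(f)^3.$$
Hence $J_*<\infty$ and, using \eqref{green} and \eqref{greensup} again,
\be
\label{apriori}
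J(f)\ge\tfrac12J_*\quad\Longrightarrow\quad1\lesssim I(f)\lesssim1,\quad M(f)+\|Gf\|_{W^{1,\infty}}\lesssim1.
\ee

The next lemma gives both the equation of the dipole and its stability.

\begin{lemma}[Almost maximizers]
\label{lemalmost}
If $f\in\cA$ and $J(f)\ge J_*-\delta$ with $0<\delta\le\min(1,J_*/2)$, then
$$\|f-F(\Psi_f)\|_{L^1(\Rp)}\lesssim1,\qquad\|f-F(\Psi_f)\|_{L^2(\Rp)}\lesssim\delta^{1/4}.$$
\end{lemma}

\begin{proof}
The function $\tilde f=F(\Psi_f)$ vanishes outside $\{Gf>1+\kappa I(f)^2x_2\}$. By \eqref{apriori}, this set lies in a strip $\{x_2\le C\}$. By \eqref{green}, it meets each horizontal line in measure at most $I(f)$. So $\tilde f$ and $|\tilde f-f|$ belong to $\cA$, with bounded mass and impulse. This proves the first estimate, and \eqref{greensup} gives $|E(\tilde f-f)|\le E(|\tilde f-f|)\lesssim1$.

For $0<s\le1$, the function $f_s=f+s(\tilde f-f)$ belongs to $\cA$. We expand the polynomials $E(f_s)$ and $I(f_s)^3$ in $s$, and use the convexity of $\Phi$ and then \eqref{convex}:
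\begin{align*}
\delta\ge J(f_s)-J(f)&\ge s\int\big[\Psi_f(\tilde f-f)-\Phi(\tilde f)+\Phi(f)\big]-Cs^2\\
&\ge\frac s2\|\tilde f-f\|_{L^2(\Rp)}^2-Cs^2.
\end{align*}
Take $s=\delta^{1/2}$.
\end{proof}

\subsection{The dipole and its rear stagnation point}

\begin{proposition}[A smooth maximizer]
\label{propdipole}
The functional $J$ has a maximizer $Q\in\cA$ with the following properties, where $W=\kappa I(Q)^2>0$.
\begin{enumerate}
\item {\em Equation}: $Q=F(\Psi_Q)$, and $Q$ is smooth with compact support in the open half-plane.
\item {\em Hyperbolic point}: the velocity on the axis, $h(x_1)=(K*Q)_1(x_1,0)$, satisfies $h(\xi)=W$ and $h'(\xi)>0$ for some $\xi<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1:} Existence. Call a function {\it symmetric} if it is a nonincreasing function of $|x_1|$ on each horizontal line. Riesz's inequality \cite[Theorem 3.7]{LL} states that, if $k\ge0$ is nonincreasing and vanishes at infinity, then $\iint_{\R^2}a(s)k(|s-s'|)b(s')\,ds\,ds'$ does not decrease when the nonnegative integrable functions $a,b$ are replaced by their symmetric decreasing rearrangements. So rearranging $f\in\cA$ on each horizontal line does not decrease $E$, while it preserves $M$, $I$ and $\int\Phi$. Hence there is a maximizing sequence of symmetric functions $f_n$, and they obey \eqref{apriori}.

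Along a subsequence, $f_n\rightharpoonup Q$ in $L^{3/2}(\Rp)$, where $Q$ is symmetric and $0\le Q\le1$. The functionals $M$, $I$ and $\int\Phi$ are weakly lower semicontinuous, by convexity and Fatou's lemma. Thus $Q\in\cA$, and it suffices to show that $\limsup E(f_n)\le E(Q)$.

Since $G(x,\cdot)\in L^3(\Rp)$, we have $Gf_n\to GQ$ pointwise, and uniformly on bounded sets by \eqref{apriori}. Convolution on $\R$ preserves the class of symmetric decreasing functions, so $Gf_n$ is symmetric. By \eqref{green},
\be
\label{horizontal}
2|x_1|\,Gf_n(x)\le I(f_n),
\ee
and the same holds for $Q$. Outside $\Pi_R=[-R,R]\times(0,R]$ we therefore have
$$\int_{\Rp\setminus\Pi_R}f_n\,Gf_n\le\frac{M(f_n)I(f_n)}{2R}+\frac{I(f_n)\|Gf_n\|_{L^\infty}}R\lesssim\frac1R,$$
while the integral over $\Pi_R$ converges to $\int_{\Pi_R}Q\,GQ\le2E(Q)$. Letting $R\to\infty$ shows that $Q$ is a maximizer. It is not zero, because $J_*>0$.

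\step2 Regularity. Lemma \ref{lemalmost} with $\delta\to0$ gives $Q=F(\Psi_Q)$. So $Q$ is supported in $\{GQ\ge1+Wx_2\}$. This set is bounded by \eqref{apriori} and \eqref{horizontal}, and it stays away from the axis by \eqref{green}. The function $\Psi_Q$ is Lipschitz and solves $-\Delta\Psi_Q=F(\Psi_Q)$ in $\Rp$. By interior elliptic regularity it is smooth, and so is $Q$.

\step3 The velocity on the axis. Let $\psi=GQ$ and $\cP_b(s)=\frac b{\pi(s^2+b^2)}$. Then
$$h(x_1)=\pa_2\psi(x_1,0)=\int\cP_{y_2}(x_1-y_1)Q(y)\,dy.$$
Thus $h$ is positive and even, it vanishes at infinity, and $\int_\R h=M(Q)$. For $x_1<0$,
$$h'(x_1)=\int_{\Rp\cap\{y_1<0\}}\big[\cP_{y_2}(x_1-y_1)-\cP_{y_2}(x_1+y_1)\big]\pa_1Q(y)\,dy>0,$$
since the bracket is positive and $\pa_1Q$ is nonnegative and not identically zero there. It remains to see that $\max h>W$.

The function $Q\,\pa_2\Psi_Q$ is the $x_2$-derivative of $\int_0^{\Psi_Q}F$, which has compact support in $\Rp$. Its integral therefore vanishes, that is, $WM(Q)=\int Q\,\pa_2\psi$. We now integrate the identity
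$$Q\,\pa_2\psi=-\pa_1(\pa_1\psi\,\pa_2\psi)-\tfrac12\pa_2\big((\pa_2\psi)^2-(\pa_1\psi)^2\big).$$
Since $\nabla\psi=O(|x|^{-2})$, and $\pa_1\psi=0$ on the axis, we find $W\int_\R h=\frac12\int_\R h^2$. Hence $\max h\ge2W$.
\end{proof}

\subsection{Stability}

We fix $Q$, $W$ and $\xi$ as above.

\begin{proposition}[At most linear drift]
\label{propstability}
There is $\delta_0>0$ with the following property. Let $\omega$ be a component whose datum $\omega_0$ belongs to $\cA$ and satisfies
$$I(\omega_0)=I(Q),\qquad\|\omega_0-Q\|_{L^1}+\|\omega_0-Q\|_{L^\infty}\le\delta,$$
where $0<\delta\le\delta_0$. Then, for all $t\ge0$,
$$\|\omega(t,\cdot+Wte_1)-Q\|_{L^\infty}\lesssim(1+t)\delta^{1/6}.$$
\end{proposition}

\begin{proof}
Put $f(t,x)=\omega(t,x+Wte_1)$. Then $f(t)\in\cA$, and the quantities $I(f)$, $\int\Phi(f)$ and $E(f)=\frac14\|K*f\|_{L^2(\R^2)}^2$ do not depend on $t$. In particular $\Psi(t):=\Psi_{f(t)}=Gf(t)-Wx_2$. On $\Rp$ we have
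$$\pa_tf+v\cdot\nabla f=0,\qquad v=K*f-We_1=-\nabla^\perp\Psi.$$

\step1 The solution is almost steady. By \eqref{greensup},
$$|E(\omega_0)-E(Q)|=\frac12\Big|\int(\omega_0-Q)(G\omega_0+GQ)\Big|\lesssim\delta.$$
As $\Phi$ is Lipschitz, it follows that $J(f(t))=J(\omega_0)\ge J_*-C\delta$. For $\delta_0$ small, \eqref{apriori} and Lemma \ref{lemalmost} apply at every time. With $q=f-F(\Psi)$, they give
$$\|v\|_{L^\infty}+\|q\|_{L^1}+\|q\|_{L^\infty}\lesssim1,\qquad\|q\|_{L^2}\lesssim\delta^{1/4}.$$
The function $q(t)$ is smooth and vanishes on the axis. It has bounded support, because $Gf(t)$ tends to zero at infinity. Since $v\cdot\nabla F(\Psi)=0$, the equation reads $\pa_tf=-\dv(qv)$. We apply $G$, integrate by parts and use \eqref{kernel}:
\be
\label{slow}
|\pa_t\Psi(t,x)|\lesssim\int\frac{|q(t,y)|}{|x-y|}\,dy\lesssim\|q\|_{L^3}+\|q\|_{L^{3/2}}\lesssim\|q\|_{L^2}^{2/3}\lesssim\delta^{1/6}.
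\ee
Here we used H\"older's inequality on $|x-y|<1$ and on $|x-y|\ge1$, and then interpolated $L^2$ with $L^\infty$ and with $L^1$.

\step2 Particles almost follow the streamlines of $Q$. Applying \eqref{greensup} to $|\omega_0-Q|\in\cA$ gives $\|\Psi(0)-\Psi_Q\|_{L^\infty}\lesssim\delta^{1/4}$. By \eqref{slow},
$$\|\Psi(t)-\Psi_Q\|_{L^\infty}\lesssim(1+t)\delta^{1/6}.$$
Let $Y(t)$ be a trajectory of $v$ in $\Rp$. Since $v\cdot\nabla\Psi=0$, \eqref{slow} also gives $|\Psi(t,Y(t))-\Psi(0,Y(0))|\lesssim t\delta^{1/6}$. As $Q=F(\Psi_Q)$ and $|F'|\le1$, these two bounds yield
$$|Q(Y(t))-Q(Y(0))|\le|\Psi_Q(Y(t))-\Psi_Q(Y(0))|\lesssim(1+t)\delta^{1/6}.$$
Finally, $f(t,Y(t))=\omega_0(Y(0))$ differs from $Q(Y(0))$ by at most $\delta$.
\end{proof}

\section{Finite energy: proof of Theorem \ref{thmfinite}}
\label{secfinite}

\subsection{Exponential growth up to time $T$}

Choose $P\in C_c^\infty(\R^2)$, odd in $x_2$, with $0\le P\le1$ on $\Rp$ and $\pa_2P(\xi,0)>0$. After dilating $P$ about $(\xi,0)$, we may assume that $I(P)=I(Q)$. For $T\ge2$, let $\Omega_T$ be the component with datum
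$$\Omega_T(0)=(1-T^{-18})Q+T^{-18}P\in\cA.$$
These data lie on a fixed segment. Hence they are bounded in $L^1$, and their velocities are bounded in each $H^m$, uniformly in $T$.

\begin{proposition}[Stretching at the rear point]
\label{propstretch}
There are $c,\lambda>0$ and $T_*\ge2$ such that, for $T\ge T_*$,
$$\|\nabla\Omega_T(t)\|_{L^\infty}\ge c\,T^{-18}e^{\lambda t},\qquad0\le t\le T.$$
\end{proposition}

\begin{proof}
{\bf Step 1:} The velocity is $C^1$ close to that of $Q$. Let $t\le T$ and $\eps(t)=\Omega_T(t,\cdot+Wte_1)-Q$. Proposition \ref{propstability} gives $\|\eps(t)\|_{L^\infty}\lesssim T^{-2}$ for $T$ large. The support of $\eps(t)$ has bounded measure, so $\|\eps(t)\|_{L^1}\lesssim T^{-2}$. By \eqref{velocity}, also $\|K*\eps(t)\|_{L^\infty}\lesssim T^{-2}$.

Let $A=1+\|\nabla(K*Q)\|_{L^\infty}$. If $\|\nabla(K*\eps)\|_{L^\infty}\le1$ on $[0,t)$, then $\|\nabla\eps(t)\|_{L^\infty}\lesssim e^{AT}$ by \eqref{gronwall}. In that case \eqref{log} with $\rho=e^{-2AT}$ gives
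$$\|\nabla(K*\eps)(t)\|_{L^\infty}\lesssim e^{-AT}+T^{-2}(2+2AT)\lesssim T^{-1}.$$
For $T$ large, this bound therefore holds on all of $[0,T]$, by continuity.

\step2 A trapped particle. Choose $c,\lambda,\ell>0$ such that $h'\ge2\lambda$ and $\pa_2P(\cdot,0)\ge c$ on $Z=[\xi-\ell,\xi+\ell]$. In the moving frame, the velocity on the axis is
$$b(t,x_1)=h(x_1)-W+(K*\eps)_1(t,x_1,0).$$
By Step 1, for $T$ large and $t\le T$,
$$\pa_1b(t,\cdot)\ge\lambda\ \text{ on }Z,\qquad b(t,\xi-\ell)<0<b(t,\xi+\ell).$$
The solution of $y'=b(t,y)$ with $y(T)=\xi$ thus cannot leave $Z$ as $t$ decreases to $0$. We apply \eqref{axis} to the trajectory $X(t)=(y(t)+Wt,0)$. The integrand there is at least $\lambda$, and $\pa_2\Omega_T(0,X(0))\ge cT^{-18}$ because $Q$ vanishes near the axis.
\end{proof}

\subsection{Proof of Theorem \ref{thmfinite}}

\noindent{\bf Step 1:} The solution. Let $T_n\ge T_*$ be times to be chosen below, and set
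$$a_n=\frac{\log(n+1)}n\le1,\qquad r_n=\frac1{\log^2(n+2)}\le1,\qquad\omega_n(t,x)=a_n\Omega_{T_n}\Big(a_nt,\frac x{r_n}\Big).$$
By \eqref{scaling} these are components. Let $(\omega,u)$ be given by Proposition \ref{propassembly} with $S_n=T_n$. Its datum $\omega_0$ is odd in $x_2$ and nonnegative on $\Rp$, and $u_0=K*\omega_0$. Whatever the $T_n$ are,
\begin{gather*}
\|\omega_n(0)\|_{L^1}+\|u_n(0)\|_{L^2}\lesssim a_nr_n^2\le\frac1{n\log^3(n+2)},\\
\|\omega_n(0)\|_{H^m}\lesssim_ma_nr_n^{1-m}\le\frac{\log^{2m}(n+2)}n.
\end{gather*}
The first bound is summable, so $\omega_0\in L^1$ and $u^{(N)}(0)\to u_0$ in $L^2$. The second is square summable and the supports are disjoint, so $\omega_0\in H^\infty$. Hence $u_0\in H^\infty$. Let $V$ be the solution of Lemma \ref{lemclassical} with datum $u_0$. By \eqref{energy} with $\cR=0$, we have $u^{(N)}(t)\to V(t)$ in $L^2$. So $u=V$ is the global smooth solution with this datum.

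By \eqref{lower} and Proposition \ref{propstretch},
\be
\label{rate}
\log(2+\|\nabla\omega(t)\|_{L^\infty})\ge\lambda a_nt-18\log T_n+\log(ca_n),\qquad0\le t\le T_n.
\ee

\step2 Odd indices. For odd $n$, choose $T_n\ge\max(n,T_*)$ so large that the right-hand side of \eqref{rate} at $t=T_n$ exceeds $n\Gamma(T_n)$. This is possible because $\Gamma(t)=o(t)$. Item (1) follows with $t_n=T_{2n-1}$.

\step3 Even indices. Let $\Lambda_0=T_*$, and for $j\ge1$ let $\Lambda_j=e^{\Lambda_{j-1}}$ and $T_{2j}=\Lambda_j^2$. Every large $t$ lies in an interval $[\Lambda_{j-1}^2,\Lambda_j^2]$, and $j\to\infty$ as $t\to\infty$. On that interval,
$$\log_*t\ge j,\qquad\log T_{2j}=2\Lambda_{j-1}\le2\sqrt t,\qquad\sqrt t\ge2^j.$$
Therefore \eqref{rate} with $n=2j$ gives
$$\frac{\log_*t}t\log(2+\|\nabla\omega(t)\|_{L^\infty})\ge\frac\lambda2\log(2j+1)-\frac{36j}{\sqrt t}-\frac jt\log\frac{2j}c.$$
The last two terms tend to zero, and item (2) follows. \hfill$\Box$

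\section{Prescribed growth: proof of Theorem \ref{thmfast}}
\label{secfast}

\subsection{The smoothed cross for a short time}

Fix a smooth odd function $\eta:\R\to[-1,1]$ with $\eta'(0)=1$ and $\eta=1$ on $[1,\infty)$. Fix also an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $0<\sigma\le1/e$, let $(\theta_\sigma,v_\sigma)$ be the component with datum
$$\theta_\sigma(0,x)=\eta\Big(\frac{x_1}\sigma\Big)\eta\Big(\frac{x_2}\sigma\Big)\chi(x_1)\chi(x_2).$$

\begin{proposition}[Growth by a power of $\sigma$]
\label{propcross}
There are $t_*\in(0,1)$, $\sigma_*\in(0,1/e]$ and constants $C_m$ such that, for $\sigma\le\sigma_*$ and $0\le t\le t_*$, the following holds.
\begin{enumerate}
\item {\em Upper bounds}: $\|D^m\theta_\sigma(t)\|_{L^\infty}\le C_m\sigma^{-m-2-C_mt}$ for all $m\ge0$.
\item {\em Strain}: the trajectory $X$ with $X(0)=(\sigma,0)$ satisfies $\pa_1v_{\sigma,1}(t,X(t))\ge\frac14\log\frac1\sigma$.
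\item {\em Lower bound}: $\|\nabla\theta_\sigma(t)\|_{L^\infty}\ge\sigma^{-1-t/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $\sigma$ and write $L=\log\frac1\sigma$. No constant below depends on $\sigma$.

\step1 Upper bounds. The datum is supported in $[-2,2]^2$, has mean zero, and satisfies $\|D^m\theta(0)\|_{L^\infty}\lesssim_m\sigma^{-m}$. Hence $|v(0,x)|\lesssim(1+|x|)^{-2}$ and $\|v(0)\|_{H^{m+3}}\lesssim_m\sigma^{-m-2}$. By \eqref{lipschitz}, there is $A\ge1$ such that
\be
\label{crosslip}
\|\nabla v(t)\|_{L^\infty}\le AL,\qquad0\le t\le1.
\ee
Since $\|D^m\theta\|_{L^\infty}\lesssim_m\|v\|_{H^{m+3}}$, item (1) follows from \eqref{sobolev}. We set $t_*=\frac1{10A}$ and assume from now on that $t\le t_*$. Then \eqref{gronwall} gives
\be
\label{crossgrad}
\|\nabla\theta(t)\|_{L^\infty}\lesssim\sigma^{-11/10}.
\ee

\step2 The cross persists at most scales. By uniqueness, $\theta$ is odd in each variable, so $v_i=0$ on $\{x_i=0\}$ for $i=1,2$. By \eqref{crosslip}, $|v_i|\le AL|x_i|$. Up to time $t_*$, each coordinate of a particle is thus multiplied by a factor between $\sigma^{1/10}$ and $\sigma^{-1/10}$. It follows that $|X(t)|\le\sigma^{9/10}$ and
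\be
\label{persist}
\theta(t,x)=\operatorname{sgn}(x_1x_2)\qquad\text{whenever}\quad\sigma^{9/10}\le|x_1|,|x_2|\le\sigma^{1/10}.
\ee

\step3 The strain. In polar coordinates $z=\rho(\cos\phi,\sin\phi)$, formula \eqref{strain} reads
$$\pa_1v_1(t,X(t))=\int_0^\infty\mu(\rho)\frac{d\rho}\rho,\qquad\mu(\rho)=\frac1{2\pi}\int_0^{2\pi}\sin(2\phi)\,\theta(t,X(t)+z)\,d\phi.$$
Since $|\theta|\le1$, we always have $|\mu|\le\frac2\pi$. For $\sigma$ small, we divide the radii into three groups.
\begin{itemize}
\item The radii $\rho\le\sigma^{11/10}$ contribute $O(1)$, by $|\mu(\rho)|\le\rho\|\nabla\theta(t)\|_{L^\infty}$ and \eqref{crossgrad}. So do the radii $\rho\ge1$, because $\|\theta(t)\|_{L^1}\le16$.
\item Let $\sigma^{9/10}\le\rho\le\frac12\sigma^{1/10}$. By \eqref{persist}, $\theta(t,X(t)+z)=\operatorname{sgn}(\sin2\phi)$ unless $\min(|z_1|,|z_2|)<2\sigma^{9/10}$. The exceptional angles have measure $O(\sigma^{9/10}/\rho)$, so $\mu(\rho)\ge\frac2\pi-C\sigma^{9/10}/\rho$. These radii contribute at least $\frac2\pi\cdot\frac8{10}L-C$.
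\item The remaining radii have measure $\frac3{10}L+\log2$ for $d\rho/\rho$. They contribute at least $-\frac2\pi\cdot\frac3{10}L-C$.
\end{itemize}
The total is at least $\frac L\pi-C$, which exceeds $\frac L4$ if $\sigma_*$ is small. This proves (2). Since $\pa_2\theta(0,X(0))=\sigma^{-1}$, item (3) follows from \eqref{axis}.
\end{proof}

\subsection{Proof of Theorem \ref{thmfast}}

\noindent{\bf Step 1:} The solution. Let $\beta=t_*/16$ and $a_n=2^{-n}t_*$. Choose $\sigma_n\le\sigma_*$ so small that
\be
\label{choice}
a_n\sigma_n^{-\beta}\ge1+g(2^n),\qquad a_n\log\frac1{\sigma_n}\ge n.
\ee
We apply Proposition \ref{propassembly}, with $S_n=2^n$, to the components
$$\omega_n(t,x)=a_n\,\theta_{\sigma_n}\big(a_nt,\sigma_n^{1+\beta}x\big).$$
This gives a smooth solution $(\omega,u,p)$ that satisfies item (1) and $|\omega|\le1$.

\step2 Growth. If $2^{n-1}\le t\le2^n$, then $8\beta\le a_nt\le t_*$. By Proposition \ref{propcross} (3) and \eqref{choice},
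$$\|\nabla\omega_n(t)\|_{L^\infty}\ge a_n\sigma_n^{1+\beta}\sigma_n^{-1-2\beta}=a_n\sigma_n^{-\beta}\ge1+g(t).$$
These intervals cover $[1,\infty)$, so \eqref{lower} gives item (3).

\step3 Regularity. Fix $S>0$ and an integer $m\ge3/\beta$. For all but finitely many $n$, we have $a_nS\le t_*$ and $C_ma_nS\le1$. For these $n$ and for $t\le S$, Proposition \ref{propcross} (1) gives
$$\|D^m\omega_n(t)\|_{L^\infty}\le C_ma_n\sigma_n^{m(1+\beta)}\sigma_n^{-m-3}\le C_ma_n.$$
This is summable, so $D^m\omega$ is bounded on $[0,S]\times\R^2$ by Proposition \ref{propassembly} (3). Derivatives of lower order are bounded by interpolation with $|\omega|\le1$. This proves item (2).

\step4 Initial data. Since $\theta_{\sigma_n}(0)=1$ on $[\frac12,1]^2$, we have $\omega_0=a_n$ on a disk of radius $\ell_n=\frac14\sigma_n^{-1-\beta}$. By \eqref{choice}, $\ell_n\ge a_n\ell_n\ge n/4$. Hence $\omega_0\notin L^2$, and then $\omega_0\notin L^1$ because $\omega_0$ is bounded. By Stokes' formula, the integral of $|u_0|$ over the concentric circle of radius $\rho\le\ell_n$ is at least $\pi a_n\rho^2$. The mean of $|u_0|$ over the disk is therefore at least $a_n\ell_n/3\ge n/12$, so $u_0\notin L^2\cup L^\infty$.

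Finally, $(\sigma_n,0)$ belongs to $\supp\theta_{\sigma_n}(0)$, so the corresponding point of the $n$-th component lies in $\cD_n$. At that point, Proposition \ref{propcross} (2), Proposition \ref{propassembly} (4) and \eqref{choice} give $|\nabla u_0|\ge\frac n4-1$. This proves item (4). \hfill$\Box$

\end{document}
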